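# Tight Trade-offs for Scheduling with Speed Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization with predicted machine speeds. Jobs are grouped into $m$ bags using only the prediction, and the bags are assigned to $m$ machines once the true speeds are known. Balkanski, Ou, Stein, and Wei showed that the best robustness of a deterministic $(1+\alpha)$-consistent algorithm lies between $(1+\alpha)/(2\alpha)$ and $2+2/\alpha$.

We close this gap up to an additive term that vanishes as $\alpha\to0$. We give a $(1+1/\alpha)$-robust algorithm for $\alpha\le1/4$ and prove a lower bound of $1+1/\alpha-O(\alpha^{1/3})$. For unit-size jobs and $\alpha\le 1/5$, we determine the optimal robustness exactly; it equals $1/\alpha+O(\alpha)$. For infinitesimal jobs, we determine it exactly for every $\alpha$; it equals $1/(4\alpha)+3/4+O(\alpha)$. The upper bound for arbitrary jobs combines a threshold rule for bag counts with a repacking argument. The lower bound uses job sizes that can be repacked only when the machines are slightly faster.

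## 1 Introduction

We study scheduling on related machines when jobs have to be grouped on the basis of a forecast of the machine speeds. For example, data may be split into tasks before it is known which servers will run them. Groups tailored to the forecast can be useless if it is wrong, while groups that ignore it give up its benefit. We ask how much has to be sacrificed on one side to gain on the other.

The underlying model is *speed-robust scheduling*, due to Stein and Zhong [11] and Eberle et al. [6]. In Phase I, the jobs are partitioned into $m$ *bags*. In Phase II, the speeds of $m$ machines become known and each bag goes to one machine. The makespan is compared with that of an optimal schedule of the individual jobs. As in [6], we call arbitrary jobs *rocks*, unit-size jobs *bricks*, and infinitesimal jobs *sand*.

Balkanski, Ou, Stein, and Wei [3] supply Phase I with predicted speeds. The *consistency* of an algorithm is its ratio when the prediction is correct, and its *robustness* is its ratio in the worst case. They proved that consistency $1+\alpha$ is compatible with robustness of order $1/\alpha$ and that this order is necessary. For small $\alpha$, however, their bounds differ by a factor of about four for rocks and sand, and about two for bricks. We are not aware of any later improvement.

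| Jobs | Lower bound [3] | Upper bound [3] | This paper |
|---|---|---|---|
| Rocks | $\frac{1+\alpha}{2\alpha}$ | $2+\frac2\alpha$ | between $1+\frac1\alpha-O(\alpha^{1/3})$ and $1+\frac1\alpha$, for $\alpha\le\frac14$ (Theorems 1 and 3) |
| Bricks | $\frac{1+\alpha}{2\alpha}$ | $2+\frac1\alpha$ | exactly $\max\limits_{1\le k<1/\alpha}\frac{k+\lceil k/\alpha\rceil}{k+1}$, for $\alpha\le\frac15$ (Theorem 5) |
| Sand | $1+\frac{(1-\alpha)^2}{4\alpha}$ | $1+\frac1\alpha$ | exactly $\max\limits_{0<y\le1}\frac{1+\alpha-\alpha/y}{1-e^{-y}}$, for $\alpha<\frac1{e-1}$ (Theorem 4) |

**Table 1.** Optimal robustness of deterministic $(1+\alpha)$-consistent algorithms, uniformly over $m$.

### 1.1 Our results

We determine both the leading term and the additive constant of the trade-off for all three job classes (Table 1). The three classes have different trade-offs.

**Rocks.** For $\alpha\le1/4$, we halve the known robustness to $1+1/\alpha$ (Theorem 1). A greedy rule first decides how many bags each predicted machine receives. The algorithm then chooses between two ways of filling these bags. If some speed vector defeats the second way, then an optimal schedule for that vector can be turned into the first. For all $\alpha\in(0,1)$, a simpler algorithm achieves $2+1/\alpha$ (Theorem 2).

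The bound $1+1/\alpha$ is optimal up to $O(\alpha^{1/3})$ (Theorem 3). The adversary forces almost indivisible bags onto one fast machine, and a binary-digit obstruction makes it too costly to exchange their jobs for smaller ones.

**Sand and bricks.** For both classes, a greedy algorithm that limits each bag by a robustness budget and by the remaining predicted capacity is exactly optimal (Theorems 4 and 5). For sand, the optimal robustness decreases to $e/(e-1)$ at $\alpha=1/(e-1)$ and is constant from then on.

**Remaining gaps.** Our lower bound for rocks matches only in the limit $\alpha\to0$. For a fixed $\alpha$, our bounds for rocks differ by at most $1+\alpha$ if $\alpha\le1/4$, and by at most $2+\alpha$ otherwise. We do not determine the exact value for bricks with $\alpha>1/5$, and we do not consider randomization.

### 1.2 Further related work

Without predictions, Eberle et al. [6] obtained robustness $2-1/m$ for rocks and showed that $e/(e-1)$ is optimal for sand. Minařík and Sgall [9] obtained $1.6$ for bricks; we use their budgets for bag sizes in Section 4. Buchem et al. [4] considered a random number of identical machines.

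Buchem, Megow, and Weber [5] studied the total completion time without predictions. We use their technique of fixing bag counts by a greedy score and analyzing them through the last selected score. Such rules are divisor methods in the sense of apportionment [2]. The idea of moving small bags to machines that hold large bags, and then splitting the jobs there anew, is from [3].

Consistency and robustness are the standard measures for algorithms with predictions [8, 10]. Wei and Zhang [12] proved tight trade-offs for ski rental and for non-clairvoyant scheduling of two jobs. Alghouass et al. [1] studied trade-offs for robust makespan scheduling with a predicted scenario of processing times.

## 2 Preliminaries

This section fixes the model and proves the placement lemma used in our upper bounds for rocks.

**Problem definition.** The input to Phase I consists of jobs of positive size, with total size $V$, and a predicted speed vector $\hat s\in\mathbb R^m_{\ge0}\setminus\{0\}$. The output is a partition of the jobs into $m$ bags, which may be empty. For sand, the bags are arbitrary nonnegative reals with sum $V=1$.

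For a speed vector $s$, let $\mathrm{Alg}(s)$ be the minimum makespan of a schedule of the bags, and let $\mathrm{Opt}(s)$ be the minimum makespan of a schedule of the jobs. As in [3], Phase II is thus solved optimally. An algorithm is *$(1+\alpha)$-consistent* if always $\mathrm{Alg}(\hat s)\le(1+\alpha)\mathrm{Opt}(\hat s)$. It is *$r$-robust* if always $\mathrm{Alg}(s)\le r\,\mathrm{Opt}(s)$ for all $s$. All algorithms are deterministic, guarantees must hold for every $m$, and $0<\alpha<1$. We write
$$\rho:=1+1/\alpha,\qquad\text{so that}\qquad \alpha\rho=1+\alpha .$$

**Normalization.** We fix an optimal schedule for $\hat s$, called the *reference schedule*, and let $c_i$ be its load on machine $i$. Bags are $(1+\alpha)$-consistent if they can be assigned with load at most $(1+\alpha)c_i$ on every machine $i$.

To prove robustness, we fix an optimal schedule for the true speeds and scale its makespan to one. Lowering each speed to the load of its machine does not change the optimum and cannot help the algorithm. We therefore assume that $s_j$ equals the load of true machine $j$. In particular, $\sum_js_j=V$.

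**Placing bags.** A bag is *$r$-anchored* if its size is at most $r$ times the size of its largest job. The next lemma extends an argument that [6] and [3] use for large bags consisting of a single job.

**Lemma 1.** *Suppose that every bag of size greater than $t\ge 0$ is $r$-anchored and that $\mathrm{Alg}(s)>r$. Then there are a bag of size $b\in(0,t]$ and an assignment of some other bags, each of size at least $b$, whose loads $\ell_j$ satisfy*
$$rs_j<\ell_j+b\qquad\text{for all } j\in[m].$$
*In particular, $rV<P+mb$, where $P:=\sum_j\ell_j$.*

*Proof.* Put each bag of size greater than $t$ on the machine that processes its largest job in the optimal schedule. Machine $j$ receives load at most $rs_j$. Add the other bags in non-increasing order of size, each to any machine $j$ whose load stays at most $rs_j$. Since $\mathrm{Alg}(s)>r$, some bag fits nowhere. The first such bag and the assignment at that moment have the required properties. ∎

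## 3 Rocks

We show that the optimal robustness for arbitrary jobs is $1+1/\alpha-o(1)$ as $\alpha\to0$.

### 3.1 Two plans for the same bag counts: an upper bound of $1+1/\alpha$

Let $\alpha\le1/4$. Our algorithm *Two-Plan* first computes a bag count $x_i$ for every predicted machine. The *score* of machine $i$ is $c_i$ while $x_i=0$, and $\alpha c_i/x_i$ afterwards. Starting from $x=0$, we select a machine of maximum score and increase its count, $m$ times in total.

Let $\theta>0$ be the last selected score. The scores of a machine never increase, so all selected scores are at least $\theta$ and all final scores are at most $\theta$. Hence
$$c_i\le\theta\ \text{ if }x_i=0,\qquad\qquad c_i\ge\theta\ \text{ and }\ (x_i-1)\theta\le\alpha c_i\le x_i\theta\ \text{ if }x_i\ge1. \tag{1}$$

We call machine $i$ *dropped* if $x_i=0$, *light* if $x_i=1$, and *heavy* if $x_i\ge2$. Since $\sum_ix_i=m$, the number of dropped machines is the sum of $x_i-1$ over the heavy machines. Define the capacities
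$$u_i:=\min\{(1+\alpha)c_i,\ x_i\theta/\alpha\}.$$

The algorithm assigns the jobs to predicted machines in one of two ways.

- **Plan A.** If there is an assignment with load at most $u_i$ on every machine $i$, use it.
- **Plan B.** Otherwise, start from the reference schedule. Move the jobs of each dropped machine to a heavy machine, so that heavy machine $i$ receives the jobs of $x_i-1$ dropped machines.

Finally, the jobs of machine $i$ are split into $x_i$ bags by LPT: in non-increasing order of size, each job joins a currently smallest bag. If the machine has load $L_i$, then
$$\text{a bag whose smallest job has size } q \text{ has size at most } L_i/x_i+q. \tag{2}$$

**Theorem 1.** *For $\alpha\le1/4$, Two-Plan is $(1+\alpha)$-consistent and $(1+1/\alpha)$-robust for rocks. For every fixed $\varepsilon>0$, both phases can be run in polynomial time at the cost of a factor $1+\varepsilon$ in both guarantees.*

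Let $K$ and $C$ be the sums of $x_i$ and of $c_i$ over the heavy machines. There are $m-K$ light machines. By (1), a heavy machine satisfies $x_i\theta\le2(x_i-1)\theta\le2\alpha c_i$. Thus
$$K\theta\le2\alpha C\qquad\text{and}\qquad V\ge(m-K)\theta+C\ge m\theta. \tag{3}$$
Also by (1), the loads under Plan B satisfy
$$L_i\le c_i+(x_i-1)\theta\le\min\{(1+\alpha)c_i,\ x_i\rho\theta\}\qquad\text{if }x_i\ge1, \tag{4}$$
and light machines have load $c_i\le\theta/\alpha$.

We first show that bags of size at most $\rho\theta$ are never an obstacle. The parameter $\lambda$ is needed only for the polynomial-time version.

**Lemma 2.** *Let $\lambda\ge1$. Suppose that every light machine has load at most $\lambda\theta/\alpha$ and every heavy machine $i$ has load at most $\lambda(1+\alpha)c_i$. Let $b\le\lambda\rho\theta$, and let $P$ be the total size of some bags of size at least $b$. Then $P+mb\le\lambda\rho V$.*

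*Proof.* If $b\le\lambda\theta/\alpha$, then $\lambda\rho V-P\ge\lambda(\rho-1)V\ge\lambda m\theta/\alpha\ge mb$ by (3).

Otherwise, the bags belong to heavy machines, so $P\le\lambda\rho\alpha C$. Using (3) and $1-\alpha\ge2\alpha$, we obtain
$$\lambda\rho V-P\ge\lambda\rho\bigl((m-K)\theta+(1-\alpha)C\bigr)\ge\lambda\rho m\theta\ge mb.\qquad∎$$

**Lemma 3.** *Let $\lambda\ge1$. If the jobs are assigned with loads at most $\lambda u_i$ and then split by LPT, the bags are $\lambda\rho$-robust.*

*Proof.* By (2), a bag with smallest job $q$ has size at most $\lambda\theta/\alpha+q$. This is at most $\lambda\rho\theta$ if $q\le\lambda\theta$, and less than $\rho q$ otherwise. So every bag larger than $\lambda\rho\theta$ is $\lambda\rho$-anchored. If $\mathrm{Alg}(s)>\lambda\rho$, then Lemma 1 with $t=\lambda\rho\theta$ contradicts Lemma 2. ∎

Under Plan B, a bag can exceed $\rho\theta$ by the size of one job. The central observation is that this hurts only if almost all true machines are slow, and in that case Plan A is available.

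**Lemma 4.** *If the bags of Plan B are not $\rho$-robust, then the jobs can be assigned with load at most $u_i$ on every machine $i$.*

*Proof.* Set $D:=(1+\alpha)\theta$, so that $\rho\theta=D/\alpha$ and $\rho\theta+D=\rho D$. By (2) and (4), a bag with smallest job $q$ has size at most $\rho\theta+q$. This is at most $\rho D$ if $q\le D$, and less than $\rho q$ otherwise. We may therefore apply Lemma 1 with $r=\rho$ and $t=\rho D$ to speeds $s$ with $\mathrm{Alg}(s)>\rho$.

By Lemma 2, the resulting size $b$ lies in $(\rho\theta,\rho D]$. Bags of size at least $b$ belong to heavy machines. Hence heavy machines exist, at most $K$ bags have been assigned, and their total size satisfies $P\le\rho\alpha C$.

Call a true machine a *host* if it has received one of these bags, and let $h\le K$ be the number of hosts. Then $hb\le P$. By Lemma 1, every other true machine has $s_j<b/\rho\le D$, and
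$$\sum_{j\text{ host}}s_j\le\frac{P+hb}{\rho}\le\min\{2\alpha C,\ \alpha C+hD\}. \tag{5}$$

We now turn the optimal schedule for $s$ into the required assignment. Every light machine has $u_i\ge D$ by (1). Choose $m-K$ of the $m-h$ non-hosts, and give the jobs of each to a different light machine.

Let $X$ be the set of remaining jobs. They come from the hosts and from $K-h$ non-hosts. By (5), $X$ has total size at most $\alpha C+KD$. Its jobs larger than $D$ all come from hosts and have total size at most $2\alpha C$.

We pack $X$ onto the heavy machines, which satisfy $\theta/\alpha\le c_i\le u_i$. Each job larger than $\theta/\alpha$ goes to its machine in the reference schedule. That machine is heavy by (1), and these jobs fit because $c_i\le u_i$. The other jobs follow in non-increasing order of size, each on any heavy machine where it fits.

Suppose that a job of size $p\le\theta/\alpha$ is the first that fits nowhere. Then every heavy machine $i$ has load greater than $u_i-p\ge0$.

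**Case 1: $p>D$.** Every heavy machine is nonempty, so its load is also at least $p$. The load therefore exceeds $u_i/2\ge c_i/2$. The jobs packed so far are all larger than $D$, and their total size exceeds $C/2\ge2\alpha C$. This is a contradiction.

**Case 2: $p\le D$.** For a heavy machine, (1) and $\alpha\le1/4$ give
$$(x_i+1)D\le3(x_i-1)D\le3\alpha(1+\alpha)c_i\le c_i$$
and
$$(x_i+1)D\le3x_i\theta\le x_i\theta/\alpha-x_i\theta\le x_i\theta/\alpha-\alpha c_i .$$
Together, these inequalities show that $u_i-D\ge\alpha c_i+x_iD$. The jobs packed so far thus have total size greater than $\alpha C+KD$, again a contradiction. ∎

*Proof of Theorem 1.* Consistency follows from the definition of $u_i$ under Plan A and from (4) under Plan B. Plan A is $\rho$-robust by Lemma 3. Plan B is used only if no assignment within the capacities $u_i$ exists, so it is $\rho$-robust by Lemma 4.

For the running time, fix $\lambda>1$. Hochbaum and Shmoys [7] give a polynomial-time $\lambda$-approximation for the makespan on related machines. We use it to compute the reference schedule; Lemmas 2–4 do not need this schedule to be optimal. We then run it with speeds $u_i$. If it returns makespan at most $\lambda$, we use that assignment and apply Lemma 3. Otherwise, no assignment within the capacities $u_i$ exists, and we use Plan B. A third call solves Phase II. Each guarantee increases by a factor of at most $\lambda^3$. ∎

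### 3.2 Rebalancing: a bound of $2+1/\alpha$ for every $\alpha$

At an additive cost of one, the restriction on $\alpha$ can be removed. We use the rebalancing scheme of [3] with a stopping rule that discounts one job of each bag. The proof is in Appendix A; we do not bound the running time.

**Theorem 2.** *For every $\alpha\in(0,1)$, there is a $(1+\alpha)$-consistent and $(2+1/\alpha)$-robust algorithm for rocks.*

### 3.3 A lower bound that matches as $\alpha\to0$

**Theorem 3.** *As $\alpha\to0$, every $(1+\alpha)$-consistent algorithm for rocks has robustness at least $1+1/\alpha-O(\alpha^{1/3})$.*

The prediction consists of one fast machine and many slow machines with integer speeds below $1/\alpha$. Since job sizes are integers, a slow machine cannot use the slack $\alpha$. This alone gives a bound of about $1/\alpha$. To gain the additional unit, we force the bags on the fast machine to be built from big jobs, so that their sizes must be rounded up. The true schedule still has to find room for these big jobs. The following gadget provides that room.

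Let $G=2^L$ with $L\ge8$. A job is *small* if its size is one of
$$g_t:=G+2^t-1,\qquad t=0,\dots,L.$$
Let $I:=\{2g_0,\dots,2g_{L-1},g_L\}$ and $\Delta:=\max I=3G-2$. For an integer $k>2\Delta$, a job is *big* if its size is $k-i$ for some $i\in I$.

**Lemma 5.**

*(a) There is a collection of $G$ big jobs and some small jobs, called a gadget, that can be split into $G$ sets of size exactly $k$. Together with one more job of size $G$, it can be split into $G$ sets of size exactly $k+1$.*

*(b) For no $i\in I$ is $i+84$ a sum of sizes of small jobs.*

*Proof.* (a) For $t=0,\dots,L-1$, take $2^{L-1-t}$ copies of the set $\{k-2g_t,\ g_t,\ g_t\}$. Add one set $\{k-g_L,\ g_L\}$. These are $G$ sets of size $k$, and they contain $2^{L-t}$ jobs of size $g_t$ for every $t\in\{0,\dots,L\}$.

Now replace them by $\{k-2g_t,\ g_{t+1},\ g_0\}$ and $\{k-g_L,\ g_0,\ g_0\}$, respectively. Since $g_{t+1}+g_0=2g_t+1$ and $2g_0=g_L+1$, every new set has size $k+1$. For $t\ge1$, the new sets again contain $2^{L-t}$ jobs of size $g_t$. They contain $G+1$ jobs of size $g_0=G$, which is one more than before.

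(b) We have $g_L<i+84<4G$, so such a sum would have $n\in\{2,3\}$ terms. Then $i+84+n$ equals $nG$ plus a sum of $n$ powers of two. Its residue modulo $G$ therefore has at most $n$ ones in binary.

If $i=g_L$, this residue is $85$ or $86$, and both have four ones. If $i=2g_t$, it is the residue of $84+2^{t+1}+(n-2)$. The three ones of $84=1010100_2$ are isolated, and $84+2^{L-1}<G$. Hence the residue of $84+2^{t+1}$ is even and has at least three ones. Adding $n-2$ gives at least $n+1$ ones. Both cases are contradictory. ∎

**Lemma 6.** *Let $k$ be an integer such that $G$ divides $k+84$ and $2\Delta+84<k<1/\alpha-84$. Set $q:=k-\Delta$ and $A:=k/(\alpha q)$. Every $(1+\alpha)$-consistent algorithm has robustness at least $(\lceil A\rceil+1)\,q/(k+1)$.*

*Proof.* Let $F$ be a large integer. The predicted machines and their jobs are as follows.

- One *fast* machine of speed $qF$ holds $F$ big jobs of size $q$.
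- Each of $F$ *special* machines of speed $k+84$ holds $(k+84)/G$ small jobs of size $G$.
- There are $F(k+84)$ *ordinary* machines of speed $k$. They hold $F(k+84)/G$ gadgets, with one big job per machine.

Every load equals the speed of its machine, so $\mathrm{Opt}(\hat s)=1$.

All true speeds are $k+1$. By Lemma 5(a), each gadget can absorb one job of size $G$. This empties the special machines, which then take the $F$ jobs of the fast machine. Hence $\mathrm{Opt}(s)\le1$. Every big job has size at least $q$, so it suffices to find a bag with more than $\lceil A\rceil$ big jobs.

Fix a schedule of the bags with makespan at most $1+\alpha$ for $\hat s$. Call the ordinary and special machines *slow*. Their speeds are integers below $1/\alpha$, so no slow machine has load greater than its speed. Since $2q>k+84$, each holds at most one big job.

Let $y$ be the number of empty slow machines. Let $z$ be the number of special machines that are empty or hold a big job. By Lemma 5(b), a special machine with a big job leaves at least one unit of its speed unused. The slow machines thus leave at least $ky+z$ units unused in total, and this volume is added to the fast machine. Consequently,
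$$ky+z\le\alpha qF. \tag{6}$$

Each empty ordinary machine adds one to the number of big jobs on the fast machine, and each special machine with a big job removes one. So the fast machine holds at least $F+y-z$ big jobs. Since $\alpha q<1$, inequality (6) gives $F\ge Ay+z$. It also gives $z\le\alpha qF$. The number of big jobs on the fast machine is therefore at least
$$\max\{(A+1)y,\ (1-\alpha q)F\}.$$

Every nonempty slow machine uses a bag, so the fast machine has at most $y+1$ bags. Let $\gamma:=A+1-\lceil A\rceil>0$. If $y>\lceil A\rceil/\gamma$, then $(A+1)y>\lceil A\rceil(y+1)$. Otherwise, $y$ is bounded independently of $F$, and $(1-\alpha q)F>\lceil A\rceil(y+1)$ for large $F$. In both cases, some bag holds more than $\lceil A\rceil$ big jobs. ∎

*Proof of Theorem 3.* We choose $k$ so that $A$ is just above an integer. Let $N:=1/\alpha$ be large, and let $G$ be the power of two in $(N^{1/3}/2,\ N^{1/3}]$. Let $k_0<N-84$ be the largest integer such that $G$ divides $k_0+84$. Put
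$$k_\nu:=k_0-\nu G\qquad\text{for }0\le\nu\le\lceil N/(\Delta G)\rceil .$$
All these values are $N-O(N^{2/3})$, so they satisfy the conditions of Lemma 6.

The corresponding values $A_\nu=N+N\Delta/(k_\nu-\Delta)$ have increments
$$A_{\nu+1}-A_\nu=\frac{N\Delta G}{(k_\nu-\Delta)(k_{\nu+1}-\Delta)} .$$
Each increment exceeds $\Delta G/N$ and is at most some $\delta=O(N^{-1/3})$. In particular, the sequence grows by more than one in total. Let $A$ be its first member that exceeds $\lceil A_0\rceil$, and let $k$ be the corresponding value. Then $\lceil A\rceil\ge A+1-\delta$, and Lemma 6 gives robustness at least
$$\frac{(A+2-\delta)q}{k+1}=N-\frac{N}{k+1}+(2-\delta)\frac{k-\Delta}{k+1}=N+1-O(N^{-1/3}).\qquad∎$$

## 4 Sand and Bricks

For sand and bricks, we can choose the bag sizes directly. Our algorithm *Budgeted-Greedy* starts with residual capacity $(1+\alpha)c_i$ on each predicted machine $i$, rounded down in the case of bricks. In step $t=1,\dots,m$, it computes a *budget* $a_t$ and selects a machine of largest residual capacity. It places there a bag whose size $b_t$ is the minimum of $a_t$ and that capacity. Once the total size $P_t:=b_1+\dots+b_t$ reaches $V$, it truncates the current bag and stops.

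A step is *closing* if it exhausts the selected machine, and *free* otherwise. The budgets below are those of Minařík and Sgall [9], and they guarantee robustness. The capacities guarantee consistency. Our task is to show that $m$ steps suffice to pack all jobs. Full proofs are in Appendix B.

### 4.1 Sand: the exact trade-off

For a target robustness $r$, we use the budget $a_t:=(r-P_{t-1})/m$.

**Theorem 4.** *For sand and $\alpha<1/(e-1)$, the optimal robustness of a $(1+\alpha)$-consistent algorithm is*
$$r=\max_{0<y\le1}\frac{1+\alpha-\alpha/y}{1-e^{-y}}=\frac1{4\alpha}+\frac34+O(\alpha),$$
*and Budgeted-Greedy attains it.*

*Proof sketch.* Suppose that the algorithm fails and that a fraction $y$ of its steps are free. Then volume more than $\alpha$ remains unused on $ym$ machines, so the closing steps must have been large. After discounting for the free steps that follow them, they contribute more than $(1-y)\alpha/y$. The free steps contribute at least $r(1-e^{-y})$, and the two contributions sum to at least one. One fast machine and $m-1$ equally slow machines make this estimate tight. ∎

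For $\alpha\ge1/(e-1)$, the optimal robustness is $e/(e-1)$. This is the optimal factor without predictions [6], and an algorithm attaining it is then $(1+\alpha)$-consistent.

### 4.2 Bricks: the exact trade-off for $\alpha\le1/5$

Here $V=n$ is the number of jobs. We start with $w_1:=n$ *coins* and set
$$a_t:=\bigl\lfloor r\lceil w_t/m\rceil\bigr\rfloor,\qquad w_{t+1}:=w_t-\lceil b_t/r\rceil .$$

**Theorem 5.** *For bricks, every $(1+\alpha)$-consistent algorithm has robustness at least*
$$r=\max_{k\in\mathbb Z,\ 1\le k<1/\alpha}\frac{k+\lceil k/\alpha\rceil}{k+1},$$
*and $|r-1/\alpha|\le\alpha$. For $\alpha\le1/5$, Budgeted-Greedy attains this bound.*

*Proof sketch.* Suppose that the algorithm fails and that its last bag has size $\beta$. Then more than $\beta m$ coins were available in every free step, so every free bag has size at least $\lfloor r(\beta+1)\rfloor$. If $\beta<1/\alpha$, this is at least $\rho\beta$, and the slack of the machines holding free bags pays for all unused capacity. If $\beta\ge1/\alpha$, the other machines have usable slack as well. The lower bound uses slow machines of speed $k$ and true speeds $k+1$. ∎

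## A Rebalancing for rocks (Theorem 2)

Write $p(B)$ for the size of a bag $B$ and $p_j$ for the size of a job $j$. We maintain $m$ bags together with an assignment to the predicted machines. Machine $i$ has $x_i$ bags and load $L_i$, and $\tau$ is the current minimum bag size. Initially, each machine of the reference schedule forms one bag.

A machine is *balanced* if $p(B)-p_j\le p(B')$ for all of its bags $B,B'$ and all $j\in B$. If this fails, moving $j$ from $B$ to $B'$ strictly decreases the sum of squared bag sizes and does not decrease $\tau$. Repeating such moves balances the machine.

While some bag $B$ and job $j\in B$ satisfy $p(B)-p_j>\rho\tau$, we move a smallest bag to the machine $i$ that holds $B$ and balance that machine.

**Consistency.** We claim that after every iteration all machines are balanced, and that those with $x_i\ge1$ satisfy
$$L_i\le c_i+(x_i-1)\tau\qquad\text{and}\qquad L_i\le(1+\alpha)c_i. \tag{7}$$
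This holds initially. At the start of an iteration, balance implies that every bag on machine $i$ is larger than $\rho\tau$. So the smallest bag comes from another machine, and
$$x_i\rho\tau<L_i\le c_i+(x_i-1)\tau .$$
It follows that $x_i\tau<\alpha c_i$. The new load of machine $i$ is at most $c_i+x_i\tau\le(1+\alpha)c_i$.

The other machine loses one bag and load $\tau$, so it stays balanced and keeps (7) if it still has a bag. Since $\tau$ never decreases, the claim follows. Each iteration performs at least one job move, so the process terminates.

**Robustness.** Let $r:=\rho+1$. At termination, a bag with smallest job $q$ has size at most $\rho\tau+q\le r\max\{\tau,q\}$. Hence every bag larger than $r\tau$ is $r$-anchored.

Suppose that $\mathrm{Alg}(s)>r$, and apply Lemma 1 with $t=r\tau$. If $h$ bags have been assigned, then $P\ge hb$ and $V-P\ge(m-h)\tau$. Therefore
$$rV-P=(r-1)P+r(V-P)\ge hb+(m-h)b=mb,$$
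which contradicts Lemma 1. ∎

## B Proofs for sand and bricks (Section 4)

We say that Budgeted-Greedy *fails* if $P_m<V$. In that case all $b_t$ are positive. They are non-increasing, because the budgets and the largest residual capacity are non-increasing. Different closing steps exhaust different machines, and after a closing step $t$ every residual capacity is at most $b_t$. We write $Y$ for the number of free steps.

### B.1 Sand (Theorem 4)

Let $f(y):=(1+\alpha-\alpha/y)/(1-e^{-y})$. We have $f(y)\to-\infty$ as $y\to0$ and $f(1)=e/(e-1)$. Moreover, $f'(1)<0$ because $\alpha<1/(e-1)$. Thus $f$ has a maximizer $y_*\in(0,1)$, and
$$r-1>\frac1{e-1}>\alpha,\qquad re^{-y_*}=\frac{\alpha}{y_*^2}. \tag{8}$$
With $E:=e^{y_*}-1+y_*-y_*^2$, this gives $\alpha=y_*^2/E$ and $r=e^{y_*}/E$. As $\alpha\to0$, we have $y_*\sim2\alpha$, and expanding both expressions yields $r=1/(4\alpha)+3/4+O(\alpha)$.

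The case $m=1$ is trivial, so let $m\ge2$ and $\kappa:=1-1/m$.

**Upper bound.** Give true machine $j$ capacity $rs_j$ and place the bags in their order of creation. Before bag $t$, the total remaining capacity is $r-P_{t-1}\ge mb_t$, so the bag fits on some machine. The algorithm is therefore $r$-robust unless it fails.

Suppose that it fails. Let $v_k:=r-P_k$, let $n_k$ be the number of free steps after step $k$, and let $W_k:=v_k\kappa^{n_k}$. A free step $k$ has $v_k=\kappa v_{k-1}$, so it leaves $W$ unchanged. A closing step $k$ decreases $W$ by $d_k:=b_k\kappa^{n_k}$. Moreover,
$$W_0=r\kappa^Y\qquad\text{and}\qquad W_m=v_m>r-1 .$$
If $Y=m$, then $r/e\ge r\kappa^m>r-1$, contrary to $r\ge e/(e-1)$. So there is a last closing step $t$.

We show by backward induction that $d_k\ge d_t$ for every closing step $k$. Let $k<t$. If step $k+1$ is closing, then $n_k=n_{k+1}$ and $b_k\ge b_{k+1}$, so $d_k\ge d_{k+1}\ge d_t$. If step $k+1$ is free, then $b_k\ge b_{k+1}=v_k/m$, and
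$$d_k\ge W_k/m\ge W_{t-1}/m=a_t\kappa^{n_t}\ge d_t .$$
Summing the decreases of $W$ gives
$$r\kappa^Y>r-1+(m-Y)d_t. \tag{9}$$

After step $t$, only $Y$ machines have residual capacity, so $1+\alpha-P_t\le Yb_t$. Put $\nu:=\kappa^{n_t}$. Then $v_m=\nu v_t$ and $P_m-P_t=v_t-v_m$. Using $P_m<1$ and (8), we obtain
$$Yd_t\ge\nu(1+\alpha-P_t)=\nu(1+\alpha-P_m)+(1-\nu)v_m>\alpha .$$
In particular, $y:=Y/m>0$. Now (9) and $\kappa^Y\le e^{-y}$ give
$$re^{-y}>r-1+(1-y)\alpha/y .$$
This means $f(y)>r$, a contradiction.

**Lower bound.** Consider a $(1+\alpha)$-consistent and $r'$-robust algorithm with $1\le r'<r$. Sort its bags as $b_1\ge\dots\ge b_m$, with prefix sums $P_k$.

As in [6], consider true speeds proportional to $(P_k,b_k,\dots,b_k)$. Either all of the $k$ largest bags are on the first machine, or one of them is on another machine. In both cases the ratio is at least $P_k+(m-1)b_k$. Hence $P_{k-1}+mb_k\le r'$, which implies $r'-P_k\ge\kappa(r'-P_{k-1})$. By induction,
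$$P_k\le r'(1-\kappa^k). \tag{10}$$

Let $B:=\alpha/y_*$. Since $f(y_*)>0$, we have $B<1+\alpha$. Predict $m-1$ slow machines of speed $B/((1+\alpha)m)$ and one further machine, so that the total speed is one. Suppose that a schedule with makespan at most $1+\alpha$ puts $k$ bags on this last machine.

At most $m-k$ slow machines are used, so together they hold at most $(m-k)B/m$. The last machine holds at most $1+\alpha-(m-1)B/m$, and also at most $P_k$. With (10), this gives
$$\frac{(k-1)B}{m}\le\alpha\qquad\text{and}\qquad 1\le r'(1-\kappa^k)+\frac{(m-k)B}{m}.$$
Let $m\to\infty$ along a subsequence on which $k/m\to x$. Then $x\le y_*$ and
$$1\le r'(1-e^{-x})+(1-x)B. \tag{11}$$

Define $\Phi(x):=r(1-e^{-x})+(1-x)B$. Then $\Phi(y_*)=1$. By (8), $\Phi'\ge\alpha/y_*^2-\alpha/y_*>0$ on $[0,y_*]$. If $x<y_*$, the right-hand side of (11) is at most $\Phi(x)<1$. If $x=y_*$, it is less than $\Phi(y_*)=1$ because $r'<r$. Both cases contradict (11). ∎

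### B.2 Bricks (Theorem 5)

Taking $k=\lceil1/\alpha\rceil-1$ in the definition of $r$ shows
$$r\ge(1-\alpha)\rho=1/\alpha-\alpha. \tag{12}$$
Conversely, every term of the maximum is at most
$$\frac{\rho k+1}{k+1}=\rho-\frac1{\alpha(k+1)}\le\frac1\alpha+\alpha,$$
since $k+1<1/\alpha+1$.

**Lower bound.** We extend the instance of [3], which is the case $k=1$. Fix an integer $1\le k<1/\alpha$ and a large $m$. Predict $m-1$ slow machines of speed $k$ and one fast machine of speed $m$, and take $n=k(m-1)+m$ jobs.

In a schedule with makespan at most $1+\alpha$, each slow machine holds at most $k$ jobs. If $y$ slow machines are empty, the fast machine holds at least $m+ky$ jobs in at most $y+1$ bags. Consistency forces $y\le\alpha m/k$. Some bag therefore has size at least
$$\frac{m+ky}{y+1}\ge k+\frac{m-k}{\alpha m/k+1}\ \longrightarrow\ k+\frac k\alpha\qquad(m\to\infty).$$
Bag sizes are integers, so for large $m$ this bag has at least $k+\lceil k/\alpha\rceil$ jobs. If all true speeds are $k+1$, then $\mathrm{Opt}(s)\le1$, and the lower bound follows.

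**Upper bound.** Let $\alpha\le1/5$. Then $\rho\ge6$ and, by (12), $r\ge0.8\rho\ge4.8$. The loads $c_i$ and the normalized true speeds $s_j$ are integers.

For robustness, give true machine $j$ exactly $s_j$ coins. Before bag $t$, some machine has at least $\lceil w_t/m\rceil\ge\lceil b_t/r\rceil$ coins. It takes the bag and pays $\lceil b_t/r\rceil$ coins. In the end, machine $j$ has load at most $rs_j$.

Suppose that the algorithm fails, and let $\beta:=b_m\ge1$. The function $\varphi(b):=b-\lceil b/r\rceil$ is non-decreasing on the integers. Since $n>P_m$,
$$w_t>\sum_{i<t}\varphi(b_i)+\sum_{i\ge t}b_i. \tag{13}$$

Let $t$ be a free step. We first show that $\varphi(b_t)\ge\beta$. Otherwise, all $m$ terms in (13) are at least $\varphi(b_t)$, so
$$b_t=a_t\ge\bigl\lfloor r(\varphi(b_t)+1)\bigr\rfloor .$$
This is impossible because $r(\varphi(b_t)+1)>(r-1)b_t\ge b_t+1$. Hence all terms in (13) are at least $\beta$, and
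$$b_t\ge\lfloor r(\beta+1)\rfloor\ge r\beta\qquad\text{for every free step }t. \tag{14}$$

In particular, step $m$ is closing, so the total residual capacity at the end is at most $Y\beta$. The initial total capacity is $n+\sum_i\lfloor\alpha c_i\rfloor$, and less than $n$ has been used. Thus
$$\sum_i\lfloor\alpha c_i\rfloor<Y\beta. \tag{15}$$

Let $y_i$ be the number of free steps on machine $i$. If all bags of free steps have size at least $\rho\beta$, then $(1+\alpha)c_i\ge y_i\rho\beta$. This gives $\lfloor\alpha c_i\rfloor\ge y_i\beta$ and contradicts (15). We reduce the first two cases below to this situation.

**Case 1: $\beta<1/\alpha$.** The definition of $r$ and (14) show that every bag of a free step has size at least $\beta+\lceil\beta/\alpha\rceil\ge\rho\beta$.

**Case 2: $\beta\ge1/\alpha$ and $Y\ge m/7$.** By (14), every free step $i$ satisfies
$$\varphi(b_i)\ge\lfloor r(\beta+1)\rfloor-(\beta+1)\ge(r-1)\beta .$$
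For a free step $t$, the sum in (13) thus has $Y$ terms of size at least $(r-1)\beta$, and its other terms are at least $\beta$. Therefore
$$w_t/m>\beta\bigl(1+(r-2)/7\bigr)\ge1.4\beta .$$
Since $\rho\beta\ge30$, we obtain $b_t>1.4r\beta-1\ge1.12\rho\beta-1\ge\rho\beta$.

**Case 3: $\beta\ge1/\alpha$ and $Y<m/7$.** By (12) and (14), a machine with $y_i\ge1$ has $\alpha c_i\ge y_i(1-\alpha)\beta$. As $\alpha\beta\ge1$, it satisfies
$$\lfloor\alpha c_i\rfloor\ge y_i(1-2\alpha)\beta .$$
At least $m-2Y\ge5Y$ machines have a closing step and no free step. Each of them has $\lfloor(1+\alpha)c_i\rfloor\ge\beta\ge1/\alpha$. This forces $\alpha c_i\ge1$, since otherwise $\lfloor(1+\alpha)c_i\rfloor=c_i<1/\alpha$. For these machines,
$$\lfloor\alpha c_i\rfloor\ge\alpha c_i/2\ge\beta/(2\rho).$$
Summing over both groups of machines gives
$$\sum_i\lfloor\alpha c_i\rfloor\ge Y\beta\Bigl(1-2\alpha+\frac{5\alpha}{2(1+\alpha)}\Bigr)\ge Y\beta,$$
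which contradicts (15). Hence the algorithm never fails. ∎
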